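\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}

\newcommand{\df}{\mathrm{d}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\var}{\mathrm{var}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{\bf The convergence rate of reversible jump\\ Markov chain Monte Carlo for change-point models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article determines, up to a polynomial factor, the convergence rate of reversible jump MCMC for one-dimensional change-point models with an unbounded number of change points. Under local conditions on the moves, the sampler is comparable to the ideal sampler that knows all marginal likelihoods and draws exactly within each model. Nothing is assumed about the convergence of the within-model chains, which can be exponentially slow. It follows that the relaxation time is governed by the deepest valley in the marginal posterior of the number of change points. The theory is applied to the Poisson process sampler with which Green introduced reversible jump in 1995. That sampler is geometrically ergodic for every data set, and it mixes in polynomial time on data generated from a step intensity. On some other data sets its prior on the positions makes it exponentially slow.
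\end{abstract}

\section{Introduction}

Reversible jump MCMC \citep{green1995} is the standard tool for sampling a posterior distribution that is spread over models of different dimensions. Its first application was to a Poisson process whose intensity is a step function with an unknown number of steps. To our knowledge, neither geometric ergodicity nor any bound on the mixing time has been established for this original algorithm.

General conditions for Harris recurrence of trans-dimensional chains are given by \citet{roberts2006}, and geometric ergodicity of particular samplers was proved by \citet{geyer1994} and \citet{andrieu1999}, among others. For change points in discrete time, \citet{benson2018} establish uniform ergodicity. \citet{qin2023} obtained a general theorem by extending the decomposition method of Caracciolo, Pelissetto and Sokal \citep[see][]{madras2002}; a broader account of that method is in \citet{qin2025}. For finitely many models, Qin's theorem derives geometric convergence of the full chain from that of the within-model chains. It comes with a lower bound on the spectral gap that is proportional to the smallest within-model gap. Qin left two problems open: to treat infinitely many models, and to obtain usable quantitative bounds for practical algorithms.

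We address both problems for change-point models. Decomposition into models cannot do so. For Green's sampler the infimum of the within-model gaps is zero, and a single within-model gap can be exponentially small while the full chain mixes in polynomial time (Proposition~\ref{pro:within}). We prove instead that jumps between models remove the barriers inside them. A typical configuration of $k$ change points can be transformed into a typical configuration of $k+1$ change points, at polynomial cost, by births and deaths that never use more than $k+6$ points. The only remaining obstacle to fast convergence is multimodality of the posterior distribution of $k$ itself.

The proof uses canonical paths with a complementary encoding, as in \citet{jerrum1989}, and sweeps along the line, as in \citet{berger2005}. Paths that keep a count in balance appear in \citet{morris2004}. The closest precedent is \citet{frieze2022}, who use the mountain climbing problem to control the number of classes along paths between graph partitions. Two further difficulties arise here. Adding one change point can multiply the posterior mass by an exponentially large factor, so the encoding must never contain more points than the destination. Also, positions are continuous, and births close to existing points are rarely accepted. Canonical paths have given polynomial bounds for variable selection \citep{yang2016} and Bayesian CART \citep{kim2023} under conditions that make the posterior concentrate. Our comparison with the ideal sampler needs no such condition and holds for each data set.

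Section~\ref{sec:overview} states the main results, and Section~\ref{sec:prelim} collects notation. The general theory is proved in Section~\ref{sec:main} and applied to two samplers in Section~\ref{sec:examples}. Section~\ref{sec:discussion} discusses its limits. The appendices contain the remaining proofs.

\subsection{The convergence rate: An overview}\label{sec:overview}

A \emph{configuration} is a finite set $S\subset(0,1)$ of change points. It cuts $[0,1]$ into $|S|+1$ intervals, called segments. Let $\langle S\rangle$ be the product of their lengths, and let $d(x,S)$ be the distance from $x$ to $S\cup\{0,1\}$. On configurations of size $k$, $\df S$ denotes Lebesgue measure on ordered $k$-tuples, which is a unit mass if $k=0$.

Fix $\theta\in\{0,1\}$. Under the prior, $k=|S|$ has a positive mass function $p$ on $\{0,1,\dots\}$. Given $k$, the configuration has density $D_k\langle S\rangle^\theta$. The case $\theta=0$, $D_k=k!$ gives uniform order statistics. The case $\theta=1$, $D_k=(2k+1)!$ gives the even-numbered order statistics used by Green. The segments $I$ carry independent parameters $t_I\sim\nu$, and the likelihood is $\prod_I L(I,t_I)$. Assume that $m(I)=\int L(I,t)\,\nu(\df t)$ is positive and finite and that the posterior $\Pi$ is proper. The posterior density of $S$ is then
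\begin{equation}\label{eq:W}
W(S)=w(|S|)\,G(S),\qquad G(S)=\langle S\rangle^\theta\prod_I m(I),\qquad w(k)\propto p(k)D_k .
\end{equation}
Let $\X_k$ be the set of states $z=(S,(t_I))$ with $|S|=k$. Put $\pi_k=\Pi(\X_k)$ and $\Phi_k=\Pi(\cdot\mid\X_k)$.

Let $P$ be a Markov transition kernel that is reversible with respect to $\Pi$ and changes $k$ by at most one. For $f\in L^2(\Pi)$, let $\bar f(S)$ be the posterior mean of $f$ given $S$, and set
\[
F_k(f)=\int_{\X_k}f^2\,\df\Pi,\qquad
\E_k(f)=\int_{\X_k}\Pi(\df z)\int P(z,\df z')\,[f(z)-f(z')]^2 .
\]
The Dirichlet form of $P$ is $\E(f)=\frac12\sum_k\E_k(f)$.

Our benchmark is the ideal sampler \citep[cf.][]{karagiannis2013,gagnon2021}. It proposes $k\pm1$ with equal probabilities, accepts by the Metropolis rule for $(\pi_k)$, and then draws exactly from the posterior within the resulting model. Its Dirichlet form is
\[
\E_{\rm id}(f)=\sum_k\pi_k\var_{\Phi_k}(f)+\frac12\sum_k\min(\pi_k,\pi_{k+1})(\Phi_kf-\Phi_{k+1}f)^2 .
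\]
Define the \emph{valley depth} of the posterior of $k$ by
\[
\V=\sup_{i\le j\le l}\frac{\min(\pi_i,\pi_l)}{\pi_j}\ge1 .
\]
It equals one exactly when $(\pi_k)$ is unimodal.

\begin{theorem}\label{thm:main}
Suppose that there are an integer $K\ge1$ and a number $R\ge K+6$ such that the following conditions hold.
\begin{enumerate}
\item[(H1)] $R^{-1}\le p(k+1)/p(k)\le R$ for $k\le K+5$.
\item[(H2)] There is a set of \emph{sites} in $[0,1]$, containing $0$ and $1$, with mutual distances at least $1/R$ and with the following property. If two segments $I,I'$ contain the same sites and their corresponding endpoints differ by at most $\epsilon$, then $|\log m(I)-\log m(I')|\le R\epsilon$.
\item[(H3)] For $|S|\le K+5$, the stationary chain makes the transition from configuration $S$ to $S\cup\{x\}$ with joint density at least $R^{-1}d(x,S)^\theta W(S)$ with respect to $\df S\,\df x$.
\item[(H4)] $F_k(f-\bar f)\le R\,\E(f)$ for $k\le K+6$ and $f\in L^2(\Pi)$.
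\item[(H5)] $F_k(f)\le R\,\E_k(f)+\frac13F_{k-1}(f)$ for $k>K$ and $f\in L^2(\Pi)$.
\end{enumerate}
Then $\V<\infty$, and there is an absolute constant $C$ such that, for all $f\in L^2(\Pi)$,
\[
R^{-C}\E_{\rm id}(f)\le\E(f)\le4\,\E_{\rm id}(f),\qquad\text{and}\qquad
\frac{\V}{2}\le\frac1{\Gap(P)}\le R^C\,\V .
\]
\end{theorem}

Condition (H3) says that a birth has a fair chance of being accepted. Condition (H4) concerns only the segment parameters, which are independent given $S$. Condition (H5) says that the chain leaves very large models. None of the conditions requires the \emph{positions} to mix within a model, and the sampler need not have a move that shifts a change point.

Now consider Green's sampler, which is described in Section~\ref{sec:green}, with no upper limit on $k$. The data are $n$ event times in $[0,1]$, and ties are allowed. The heights of the steps have gamma priors with shape $\alpha$ and rate $\beta$. The prior on $k$ is arbitrary subject to
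\begin{equation}\label{eq:prior}
\Lambda^{-1}\le(k+1)\,p(k+1)/p(k)\le\Lambda\qquad(k\ge0).
\end{equation}
This includes every Poisson prior. Let $\Delta$ be the smallest distance between distinct points among $0$, $1$ and the event times. Let $M$ be the largest number of events in an interval of length $\beta$. Put
\[
R_0=n+\Lambda+\beta^{-1}+\Delta^{-1}+e^M .
\]

\begin{theorem}\label{thm:green}
Let $P$ be the kernel of Green's sampler. Below, $C$ depends only on $\alpha$.
\begin{enumerate}
\item[(i)] For every data set and either value of $\theta$, the chain is $\Pi$-a.e.\ geometrically ergodic, and
\[
\V/2\le(1-\|P\|)^{-1}\le R_0^C\,\V .
\]
Started from $\Phi_0$, it is within $\epsilon\in(0,1)$ of $\Pi$ in total variation after $R_0^C\V\log(e/\epsilon)$ iterations.
\item[(ii)] Let $p$ be Poisson. If $\theta=0$, then $\V\le R_0^C$ for every data set. If $\theta=1$, fix $p$, a number $\beta_0>0$, and a nonnegative step function $h^*$ with positive integral. Let the data come from a Poisson process with intensity $\tau h^*$, and take $\beta=\beta_0/\tau$. Then $R_0\le\tau^4$ and $\V\le\tau^C$ with probability tending to one as $\tau\to\infty$.
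\item[(iii)] Let $\theta=\alpha=1$, and let $p$ be Poisson with mean one. There are data sets with $n\to\infty$, and values of $\beta$, for which $R_0=O(n^3)$ and $\V\ge e^{cn}$, where $c>0$ is absolute.
\end{enumerate}
\end{theorem}

The scaling in (ii) is that of a fixed prior on $h^*$ and a growing exposure $\tau$. The exponent there does not depend on $h^*$ or on its number of jumps. Part (iii) shows that the factor $\V$ cannot be dropped, even for Green's own form of prior.

\section{Preliminaries}\label{sec:prelim}

The spectral gap is $\Gap(P)=\inf\E(f)/\var_\Pi(f)$, taken over nonconstant $f\in L^2(\Pi)$. We write $\|P\|$ for the norm of $P$ on the mean-zero functions in $L^2(\Pi)$. If $\langle f,(I+P)f\rangle_\Pi\ge\eta\|f\|_\Pi^2$ for all $f$, then self-adjointness gives
\begin{equation}\label{eq:norm}
\min\{\Gap(P),\eta\}\le1-\|P\|\le\Gap(P).
\end{equation}
A $\varphi$-irreducible reversible chain on a countably generated space with $\|P\|<1$ is $\Pi$-a.e.\ geometrically ergodic \citep[Theorem~2.1]{roberts1997}. We also use the Efron--Stein inequality: under a product measure, a variance is at most the sum of the expected conditional variances in the single coordinates.

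If $x$ splits a segment of $S$ of length $\ell$ into pieces of lengths $\ell'$ and $\ell''$, then
\begin{equation}\label{eq:split}
\tfrac12d(x,S)\le\frac{\langle S\cup\{x\}\rangle}{\langle S\rangle}=\frac{\ell'\ell''}{\ell}\le d(x,S).
\end{equation}
For a nonnegative function $g$ of two configurations, integration over configurations of all sizes satisfies
\begin{equation}\label{eq:union}
\iint g(A,B)\,\df A\,\df B=\int\sum_{A\subset U}g(A,U\setminus A)\,\df U .
\end{equation}
This follows by partitioning according to the order in which the points of $A$ and $B$ interlace. The same identity holds for three configurations. Statements about configurations are understood to hold almost everywhere.

\section{Convergence Analysis}\label{sec:main}

Throughout this section, (H1)--(H5) hold, and $a\lesssim b$ means that $a\le R^Cb$ for an absolute constant $C$. By (H1), $w(k+1)\lesssim w(k)$ and $w(k)\lesssim w(k+1)$ for $k\le K+5$.

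\subsection{Inserting and locating change points}

\begin{lemma}\label{lem:insert}
If $|S|\le K+5$, then $W(S\cup\{x\})\ge R^{-1}d(x,S)^\theta W(S)$. Moreover, $\pi_k\lesssim\pi_{k+1}$ for $k\le K+5$.
\end{lemma}

\begin{proof}
The configuration after one stationary step has density $W$. This dominates the contribution of births, so (H3) gives the first claim. Integrate it over $x$ and over $|S|=k$. The left side becomes $(k+1)\pi_{k+1}$, while $\int d(x,S)\,\df x=\sum_I|I|^2/4\ge1/(4k+4)$.
\end{proof}

No reverse inequality is available, since $\pi_{k+1}/\pi_k$ can be exponentially large. The next lemma shows that the posterior cannot locate change points with more than polynomial precision. For a configuration $X$ with $|X|\le k$, let
\[
\rho_k(X)=\int_{|T|=k-|X|}W(T\cup X)\,\df T .
\]

\begin{lemma}\label{lem:intensity}
If $k\le K+1$ and $1\le|X|\le3$, then $\rho_k(X)\lesssim\langle X\rangle^\theta\pi_k$.
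\end{lemma}

\begin{proof}
Assume that $X$ contains no site. It cuts each gap between consecutive sites into at most four cells. Mark a longest cell in each gap. Marked cells have length at least $1/(4R)$, and exactly $|X|$ cells are unmarked.

Let $\epsilon=1/(24R^2)$ and $u\in[\epsilon/2,\epsilon]^{|X|}$. Lengthen the $i$th unmarked cell by $u_i$, and shorten the marked cell of the same gap to compensate. This defines an increasing homeomorphism $\phi_u$ of $[0,1]$ that is linear on cells and fixes the sites. It moves points by at most $3\epsilon$, its slope is at least $1-1/(2R)$, and every cell has an image of length at least $\epsilon/2$.

Let $S\supset X$ have $k$ points. By (H2), applying $\phi_u$ to $S$ multiplies $\prod_Im(I)$ by at least $e^{-3R\epsilon(k+1)}\ge e^{-1}$. Each segment $J$ of $X$ is a union of segments of $S$, and $|\phi_u(J)|\ge\epsilon/2$. Hence one of these segments is stretched by a factor of at least $\epsilon/(2|J|)$. Using the bound on the slope for all other segments,
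\[
\langle\phi_u(S)\rangle\ge\left(1-\frac1{2R}\right)^{k+1}\frac{(\epsilon/2)^4}{\langle X\rangle}\,\langle S\rangle .
\]
The Jacobian of $\phi_u$ on the points of $S\setminus X$ is at least $(1-1/(2R))^k$. Since $k+1\le R$, a change of variables gives $\rho_k(X)\lesssim\langle X\rangle^\theta\rho_k(\phi_u(X))$.

The map $u\mapsto\phi_u(X)$ is affine with determinant $\pm1$. Average over $u$ and use $\int_{|X'|=|X|}\rho_k(X')\,\df X'=\binom{k}{|X|}\pi_k$ to finish the proof.
\end{proof}

By Lemma~\ref{lem:intensity} with $|X|=1$, the intensity of change points under $\Phi_k$ is $\lesssim1$. We can therefore fix $\delta\in(0,1)$, with $\delta^{-1}\lesssim1$, that has the following property. Call $A$ and $B$ \emph{separated} if $|a-b|\ge\delta$ for all $a\in A$ and $b\in B$. Then, for each fixed $A$ with $|A|\le K+1$ and each $k\le K+1$,
\begin{equation}\label{eq:sep}
\Phi_k(\text{$S$ is separated from $A$})\ge3/4 .
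\end{equation}

\subsection{Paths between adjacent models}

Let $A$ and $B$ be disjoint configurations, and put $U=A\cup B$. A \emph{window} is a relatively closed set $J\subset(0,1)$ whose boundary $Y$ in $(0,1)$ consists of at most two points, all in $U$. Let $J^\circ$ be its interior. Define
\[
H=H(J)=(A\setminus J^\circ)\cup(B\cap J),\qquad H'=H'(J)=(B\setminus J^\circ)\cup(A\cap J).
\]
Thus $H$ follows $B$ inside the window and $A$ outside it, and $H'$ does the opposite. We have $H\cup H'=U$ and $H\cap H'=Y$. The segments of $H$ and $H'$, taken together, are those of $A\cup Y$ and $B\cup Y$. Hence
\begin{equation}\label{eq:splice}
G(A\cup Y)\,G(B\cup Y)=G(H)\,G(H').
\end{equation}

\begin{lemma}\label{lem:splice}
Let $A$ and $B$ be separated, with $|A|,|B|\le K+1$, and let $J$ be a window. For $x\in U\setminus H$,
\[
G(A)G(B)\lesssim G(H)G(H')\left[\frac{d(x,H)}{\langle Y\cup\{x\}\rangle}\right]^\theta .
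\]
If $Y$ is a single point, then also $G(A)G(B)\lesssim G(H)G(H')\langle Y\rangle^{-\theta}$.
\end{lemma}

\begin{proof}
Suppose that $Y=\{s,s'\}$. Insert $s$, and then $s'$, into whichever of $A$ and $B$ lacks it. By separation, the distances that enter Lemma~\ref{lem:insert} are at least $\delta\,d(s,\emptyset)$ and $\delta\,d(s',\{s\})$. By \eqref{eq:split}, $d(s,\emptyset)\,d(s',\{s\})\ge\langle Y\rangle$. So \eqref{eq:splice} gives
\[
G(A)G(B)\lesssim G(H)G(H')\langle Y\rangle^{-\theta}.
\]
The same argument applies when $|Y|\le1$.

A point $x\in U\setminus H$ lies in $A\cap J^\circ$ or in $B\setminus J$. Consider a point $x'\in H$. If $x$ and $x'$ come from the same one of $A$ and $B$, then the closed interval between them meets $Y$. Otherwise $|x-x'|\ge\delta$. Therefore
\[
d(x,H)\ge\delta\,d(x,Y)\ge\delta\,\langle Y\cup\{x\}\rangle/\langle Y\rangle ,
\]
which completes the proof.
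\end{proof}

A window that grows from left to right can produce configurations whose sizes are far from those of $A$ and $B$. The following lemma avoids this by letting both ends of the window move back and forth. It combines the cycle lemma of \citet{dvoretzky1947} with the parity argument behind the mountain climbing theorem.

\begin{lemma}\label{lem:climb}
Let $A$ and $B$ be disjoint, with $|A|=k$ and $|B|=k+1$. Call a window \emph{balanced} if
\[
k\le|H|\le k+5\qquad\text{and}\qquad k-2\le|H'|\le k+1 .
\]
There is a path from $A$ to $B$, with at most $8(k+1)^2+2$ steps, in which every step joins $H(J)$ and $H(J)\cup\{x\}$ for some balanced window $J$ and some $x\in U\setminus H(J)$.
\end{lemma}

\begin{proof}
Let $N=2k+1$. List $U$ as $x_1,\dots,x_N$ in cyclic order, wrapping from the largest point to the smallest. Let $\sigma(j)$ be the number of points of $B$ minus the number of points of $A$ among $x_1,\dots,x_j$. Then $\sigma(0)=0$ and $\sigma(N)=1$. By starting the list just after the last minimum of these partial sums, we may assume that $\sigma(j)\ge1$ for $1\le j\le N$.

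On the lattice triangle $0\le i\le j\le N$, set $e(i,j)=\sigma(j)-\sigma(i)$. For $i<j$, let $J_{ij}$ be the window that runs cyclically from $x_{i+1}$ to $x_j$. For this window,
\[
|H|=k+e(i,j)+|Y\cap A|,\qquad|H'|=k+1-e(i,j)+|Y\cap B| .
\]
Call $(i,j)$ admissible if $e(i,j)\in\{2,3\}$, or if $i=0$ and $e(0,j)=1$. In the second case $x_1\in B$, and either $j=1$ or $x_j\in A$, so that $|Y\cap B|=1$. Thus admissible pairs give balanced windows.

We claim that a lattice path of admissible pairs joins $(0,1)$ to $(0,N)$. Call a lattice edge critical if $e$ takes the values $2$ and $3$ at its ends. The corners of a unit square have values $r,r+1,r+1,r+2$ for some $r$, with $r$ and $r+2$ at opposite corners. So a square has either no critical edge, or two critical edges with a common corner. The ends of a critical edge satisfy $j-i\ge2$. They also satisfy $j<N$, because $e(i,N)\le1$. Hence a critical edge lies in two squares of the triangle, unless it is on the side $i=0$, where it lies in one.

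Form a multigraph whose vertices are the critical edges and two terminals, which represent $(0,1)$ and $(0,N)$. Link two critical edges when they lie in a common square. In addition, consider each maximal run of consecutive $j\in\{1,\dots,N\}$ with $\sigma(j)\le2$. Each of its two ends is a terminal or abuts a critical edge on the side $i=0$. Link these two objects. Now every critical edge has degree two and each terminal has degree one, so the terminals are in the same component. Every link can be traversed through admissible pairs. This proves the claim, and we may take the lattice path to have at most $(N+1)^2$ vertices.

One lattice step adds a point of $U$ at one end of the window, or removes one. If $J$ and $\tilde J$ are the two windows, then $H(J)\cup H(\tilde J)$ has at most one point more than each of $H(J)$ and $H(\tilde J)$. So $H(J)$ and $H(\tilde J)$ are joined by at most two steps of the required form. Finally, $H(J_{01})=A\cup\{x_1\}$ and $H(J_{0N})=B\cup\{x_N\}$. These are within one step of $A=H(\emptyset)$ and $B=H((0,1))$, respectively, and the windows $\emptyset$ and $(0,1)$ are balanced.
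\end{proof}

The following inequality takes the place of a within-model spectral gap.

\begin{proposition}\label{pro:local}
For $k\le K$ and $f\in L^2(\Pi)$,
\[
\pi_k\left[\var_{\Phi_k}(f)+(\Phi_kf-\Phi_{k+1}f)^2\right]\lesssim\E(f).
\]
\end{proposition}

\begin{proof}
For $j\le K+5$, let
\[
\mathcal D_j=\int_{|S|=j}\int_0^1W(S)\,d(x,S)^\theta\,[\bar f(S\cup\{x\})-\bar f(S)]^2\,\df x\,\df S .
\]
For a transition from $z$ to $z'$, write the increment of $\bar f$ as that of $f$ plus two values of $\pm(f-\bar f)$. Conditions (H3) and (H4) then give
\begin{equation}\label{eq:D}
\mathcal D_j\le3R\left[2\E(f)+F_j(f-\bar f)+F_{j+1}(f-\bar f)\right]\lesssim\E(f).
\end{equation}

Let $A$ and $B$ be independent configurations from $\Phi_k$ and $\Phi_{k+1}$, and put
\[
Q=\mathrm E\left\{\ind(\text{$A,B$ separated})\,[\bar f(A)-\bar f(B)]^2\right\}.
\]
Apply Lemmas~\ref{lem:climb} and~\ref{lem:splice}. For a balanced window the sizes of $A,B,H,H'$ lie between $k-2$ and $k+5$, so Lemma~\ref{lem:splice} remains valid with $W$ in place of $G$. Hence
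\[
\pi_k\pi_{k+1}Q\lesssim\iint\sum_{J\text{ balanced}}\ \sum_{x\in U\setminus H}
W(H)\,d(x,H)^\theta\,[\bar f(H\cup\{x\})-\bar f(H)]^2\,
\frac{W(H')}{\langle Y\cup\{x\}\rangle^\theta}\,\df A\,\df B,
\]
where the integral is over $|A|=k$ and $|B|=k+1$.

Put $T=U\setminus(H\cup\{x\})$, so that $H'=T\cup Y\cup\{x\}$. Given $(H,x,T,Y)$, there are at most eight choices of $J$ and four ways to assign the points of $Y$ to $A$ or $B$. These choices determine $A$ and $B$. By \eqref{eq:union} and its version for three configurations, we may therefore replace the sums and integrals above by
\[
32\int\df H\sum_{Y\subset H,\ |Y|\le2}\int\df x\int\df T,
\]
keeping the restrictions on $|H|$ and $|H'|$. The size $j'=|H'|=2k+1-|H|+|Y|$ does not depend on $T$. Integration over $T$ turns the last fraction into $\rho_{j'}(Y\cup\{x\})/\langle Y\cup\{x\}\rangle^\theta$, which is $\lesssim\pi_{j'}$ by Lemma~\ref{lem:intensity}. Since $k-2\le j'\le k+1$, Lemma~\ref{lem:insert} gives $\pi_{j'}\lesssim\pi_{k+1}$. Cancelling $\pi_{k+1}$ and using \eqref{eq:D},
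\begin{equation}\label{eq:Q}
\pi_kQ\lesssim\sum_{j=k}^{k+5}\mathcal D_j\lesssim\E(f).
\end{equation}

It remains to remove the restriction to separated pairs. By \eqref{eq:sep}, $B$ is separated from any two given configurations $A,A'$ of size $k$ with probability at least $1/2$. On this event, bound $[\bar f(A)-\bar f(A')]^2$ by $2[\bar f(A)-\bar f(B)]^2+2[\bar f(A')-\bar f(B)]^2$. Averaging over $B$ and over independent $A,A'$ from $\Phi_k$ gives $\var_{\Phi_k}(\bar f)\le4Q$. In the same way, $\var_{\Phi_{k+1}}(\bar f)\le4Q$. Then
\[
\tfrac34(\Phi_kf-\Phi_{k+1}f)^2\le3\left[Q+\var_{\Phi_k}(\bar f)+\var_{\Phi_{k+1}}(\bar f)\right]\le27Q .
\]
Since $\pi_k\var_{\Phi_k}(f)=F_k(f-\bar f)+\pi_k\var_{\Phi_k}(\bar f)$, the result follows from \eqref{eq:Q} and (H4).
\end{proof}

\subsection{Comparison with the ideal sampler}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Taking $f=1$ in (H5) gives
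\begin{equation}\label{eq:decay}
\pi_k\le\pi_{k-1}/3\qquad(k>K).
\end{equation}
So $(\pi_k)$ has a mode $k_*\le K$. The supremum defining $\V$ can be restricted to $l\le K$, and hence it is finite.

Write $\mu_k=\Phi_kf$ and $g=f-\mu_K$. Summing (H5) for $g$ over $k>K$ gives $\sum_{k>K}F_k(g)\le3R\,\E(f)+F_K(g)/2$. Since $F_K(g)=\pi_K\var_{\Phi_K}(f)$, Proposition~\ref{pro:local} yields
\begin{equation}\label{eq:tail}
\sum_{k\ge K}F_k(g)\lesssim\E(f).
\end{equation}
The terms of $\E_{\rm id}(f)$ with index $k\ge K$ add up to at most $2F_k(g)+F_{k+1}(g)$. Those with $k<K$ are bounded by Proposition~\ref{pro:local}. Thus $\E_{\rm id}(f)\lesssim\E(f)$.

For the opposite inequality, let $f_0$ equal $\mu_k$ on $\X_k$. The stationary flow from $\X_k$ to $\X_{k+1}$ is at most $\min(\pi_k,\pi_{k+1})$. Also, $\E(f-f_0)\le2\|f-f_0\|_\Pi^2$. So $\E(f)\le2\E(f_0)+2\E(f-f_0)\le4\E_{\rm id}(f)$.

We turn to the spectral gap. If $k\le K$ and $j$ lies between $k$ and $k_*$, then $\pi_k\le\V\pi_j$. By the Cauchy--Schwarz inequality and Proposition~\ref{pro:local},
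\[
\pi_k(\mu_k-\mu_{k_*})^2\le K\V\sum_{j<K}\pi_j(\mu_j-\mu_{j+1})^2\lesssim\V\E(f).
\]
By \eqref{eq:decay}, $\sum_{k>K}\pi_k\le\pi_K/2$. Therefore
\[
\var_\Pi(f)\le\sum_{k\le K}\pi_k\left[\var_{\Phi_k}(f)+(\mu_k-\mu_{k_*})^2\right]
+2\sum_{k>K}F_k(g)+\pi_K(\mu_K-\mu_{k_*})^2\lesssim\V\E(f).
\]
Conversely, for $i<j<l$, the indicator $f$ of $\{k\le j\}$ has $\E(f)\le\pi_j$ and $\var_\Pi(f)\ge\min(\pi_i,\pi_l)/2$. Together with $\Gap(P)\le2$, this gives $1/\Gap(P)\ge\V/2$.
\end{proof}

\subsection{The depth of the valleys}

Let $G_k=\int_{|S|=k}G(S)\,\df S=\pi_k/w(k)$. This sequence is log-concave in an approximate sense, whatever the data.

\begin{lemma}\label{lem:concave}
Let $\zeta\ge1/R$ and $g_k=\zeta^kG_k$. Then $\min(g_i,g_l)\lesssim g_j$ for $i\le j\le l\le K$.
\end{lemma}

\begin{proof}
Let $i<j<l\le K$, and put $j'=i+l+1-j\le l$. Take separated $A$ and $B$ of sizes $i$ and $l$. Consider the sequence that starts at $A$, runs through $H((0,s])$ as $s$ increases through $U$, and ends at $B$. Consecutive sizes differ by at most one. So some $s$ gives $|H|=j$, and then $|H'|=j'$. By \eqref{eq:sep}, Lemma~\ref{lem:splice}, \eqref{eq:union} and Lemma~\ref{lem:intensity},
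\[
G_iG_l\lesssim\int_{|H|=j}G(H)\sum_{s\in H}\frac{\rho_{j'}(\{s\})}{w(j')\langle\{s\}\rangle^\theta}\,\df H\lesssim G_jG_{j'} .
\]
Thus $g_ig_l\lesssim g_jg_{j'}$. Let $k_*$ maximize $g_k$ over $k\le K$. If $k_*>j$, apply this inequality to the triple $(i,j,k_*)$ to get $g_i\lesssim g_j$. If $k_*<j$, apply it to $(k_*,j,l)$ to get $g_l\lesssim g_j$. The case $k_*=j$ is trivial.
\end{proof}

\begin{proposition}\label{pro:valley}
Let $p$ be Poisson with mean $\lambda$.
\begin{enumerate}
\item[(i)] If $\theta=0$, then $\V\lesssim1$.
\item[(ii)] If $\theta=1$ and $\hat k$ maximizes $e^k\pi_k$, then $\V\lesssim e^{\hat k}$.
\item[(iii)] If $\theta=1$, $k_0\le K$, and $\pi_k\le\Gamma\,(k_0+3)^{-|k-k_0|}\pi_{k_0}$ for all $k$, then $\V\lesssim\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\zeta_k=w(k+1)/w(k)=\lambda(4k+6)^\theta$. By (H1), $\zeta_k\ge1/R$. Part (i) is Lemma~\ref{lem:concave} with $\zeta=\lambda$.

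Let $\theta=1$ and $i<j<l\le K$. Take $\zeta=\zeta_{l-1}$, and write $\pi_k=\kappa_kg_k$ with $\kappa_k=w(k)\zeta^{-k}$. Then $\kappa_k$ is nonincreasing for $k\le l$. For $1\le r\le l$,
\[
\frac{\kappa_{l-r}}{\kappa_l}=\prod_{s=1}^r\frac{l+1/2}{l+3/2-s}\le\frac{r^r}{r!}\le e^r .
\]
Lemma~\ref{lem:concave} now has two consequences.
\begin{enumerate}
\item[(a)] $\min(\pi_i,\pi_l)\le\kappa_i\min(g_i,g_l)\lesssim e^l\kappa_lg_j\le e^l\pi_j$.
\item[(b)] Suppose that $\pi_l\le\Gamma e^{-(l-k)}\pi_k$ for some $k\le j$ and $\Gamma\ge1$. Then $g_l\le\Gamma g_k$, so $g_l\lesssim\Gamma g_j$, and hence $\pi_l\lesssim\Gamma\pi_j$.
\end{enumerate}

For (ii), $\hat k$ exists and is at most $K$ by \eqref{eq:decay}. If $j\ge\hat k$, use (b) with $k=\hat k$ and $\Gamma=1$. If $j<\hat k$, we may assume that $l\le\hat k$, because $\pi_l\le\pi_{\hat k}$ for $l\ge\hat k$. Then use (a).

For (iii), if $j\ge k_0$, use (b) with $k=k_0$. If $j<k_0$, take $\zeta=\zeta_i$ instead. Now $\kappa_k$ is nondecreasing for $k\ge i$, and $\kappa_{k_0}\le(k_0+1)^{k_0-i}\kappa_i$. Hence $g_i\le\Gamma g_{k_0}$. Lemma~\ref{lem:concave} gives $g_i\lesssim\Gamma g_j$, and so $\pi_i\lesssim\Gamma\pi_j$.
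\end{proof}

Part (iii) shows that sufficient concentration of the posterior of $k$ implies rapid mixing, even when the number of change points is large.

\section{Examples}\label{sec:examples}

In both examples the prior satisfies \eqref{eq:prior}. Following \citet{green1995}, a birth or a death is proposed in model $k$ with probability
\[
b_k=c_0\min\{1,p(k+1)/p(k)\},\qquad d_k=c_0\min\{1,p(k-1)/p(k)\},
\]
respectively, with $d_0=0$. We assume that $c_0\ge1/3$ and $b_k+d_k\le9/10$ for all $k$. Green's choice satisfies both. Note that
\[
\frac1{3\Lambda(k+1)}\le b_k\le\frac{\Lambda}{k+1},\qquad\text{and}\qquad d_k\ge\frac13\quad\text{for }k\ge\Lambda .
\]
A birth draws $x$ uniformly from $(0,1)$. This splits a segment $I$ into $I'$ and $I''$, with lengths $\ell=\ell'+\ell''$. A death removes a uniformly chosen change point. A birth from model $k$ is accepted with probability $\min(1,\mathcal A)$, and the reverse death with probability $\min(1,1/\mathcal A)$, where
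\begin{equation}\label{eq:accept}
\mathcal A=\left[(4k+6)\,\ell'\ell''/\ell\right]^\theta\mathcal A_0 .
\end{equation}
The factor $\mathcal A_0$ accounts for the segment parameters. By \eqref{eq:split}, $\mathcal A\ge d(x,S)^\theta\mathcal A_0$.

The sites are $0$, $1$ and the locations of the $n$ observations. Let $\Delta$ be the smallest distance between distinct sites. In model $k$, call a change point \emph{idle} if its two adjacent segments contain no observation and have total length at most $8/k$. At most $2n$ change points fail the first requirement, and at most $k/4$ fail the second. So at least $k/2$ are idle when $k\ge8n$. For the death of an idle point, the first factor in \eqref{eq:accept} is at most $(4k+2)(2/k)\le12$.

Condition (H5) is verified through the next lemma. It is an $L^2$ form of the argument, familiar from \citet{geyer1994}, that deaths outweigh births in large models.

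\begin{lemma}\label{lem:prune}
Suppose that $k\ge6C_1\Lambda$ and
\[
F_k(f)\le C_1\E_k(f)+C_1\int_{\X_k}P(z,\X_{k-1})f(z)^2\,\Pi(\df z).
\]
Then $F_k(f)\le3C_1\E_k(f)+\frac13F_{k-1}(f)$.
\end{lemma}

\begin{proof}
Use $f(z)^2\le2[f(z)-f(z')]^2+2f(z')^2$ for $z'\in\X_{k-1}$. By reversibility, the integral is at most $2\E_k(f)+2b_{k-1}F_{k-1}(f)$, and $b_{k-1}\le\Lambda/k$.
\end{proof}

\subsection{General segment models with proposals from the prior}

Let observation $i$ be made at $y_i\in[0,1]$ and have a bounded log-likelihood $l_i(t)$. Thus $\log L(I,t)=\sum_{i:\,y_i\in I}l_i(t)$. Put
\[
\omega=\inf_t\nu\Big\{t':\ \sum_i|l_i(t)-l_i(t')|\le1\Big\}.
\]
For instance, if $\nu$ is uniform on $[0,1]^d$ and each $l_i$ is $\kappa$-Lipschitz in the supremum norm, with $n\kappa\ge1$, then $\omega\ge(n\kappa)^{-d}$. Neither conjugacy nor unimodality is required.

In a birth, $I'$ keeps the old parameter $t$, and $I''$ receives $t''\sim\nu$. In a death, the merged segment keeps the left parameter. Then $\mathcal A_0=L(I'',t'')/L(I'',t)$. With probability $1-b_k-d_k$, the sampler instead picks a segment uniformly and updates its parameter by a Metropolis--Hastings step with proposal $\nu$.

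\begin{proposition}\label{pro:generic}
Suppose that $\omega>0$, and let $R_1=n+\Lambda+\Delta^{-1}+\omega^{-1}$. There is an absolute constant $C$ such that, for every data set,
\[
\V/2\le(1-\|P\|)^{-1}\le R_1^C\,\V .
\]
If $p$ is Poisson and $\theta=0$, then $(1-\|P\|)^{-1}\le R_1^C$.
\end{proposition}

\begin{proof}
We apply Theorem~\ref{thm:main} with $K=\lceil8n+432\Lambda\rceil$ and with $R$ a fixed power of $R_1$. Condition (H1) follows from \eqref{eq:prior}. Condition (H2) holds because $m(I)$ depends only on the sites in $I$. In a birth, $\mathcal A_0\ge e^{-1}$ with probability at least $\omega$, which gives (H3).

The conditional posterior of $t_I$ has density $g=L(I,\cdot)/m(I)\le e/\omega$ with respect to $\nu$. The flow of its update has density $\min\{g(t),g(t')\}\ge(\omega/e)g(t)g(t')$ with respect to $\nu\otimes\nu$. So the update has spectral gap at least $\omega/e$, and the Efron--Stein inequality gives (H4).

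For the death of an idle point, $\mathcal A_0=1$. Hence $P(z,\X_{k-1})\ge1/72$ on $\X_k$ for $k>K$, and Lemma~\ref{lem:prune} with $C_1=72$ gives (H5).

The parameter updates are positive semi-definite, because $\min(\cdot,\cdot)$ is a positive semi-definite kernel. So \eqref{eq:norm} holds with $\eta=1/10$. The last claim follows from Proposition~\ref{pro:valley}(i).
\end{proof}

\subsection{Green's sampler for a Poisson process}\label{sec:green}

\subsubsection{The model}

The parameter of a segment $I$ is its height $h$, which has a gamma prior with shape $\alpha$ and rate $\beta$. If $I$ contains $n_I$ events, then
\[
L(I,h)=h^{n_I}e^{-|I|h},\qquad m(I)=\frac{\beta^\alpha\,\Gamma(\alpha+n_I)}{\Gamma(\alpha)\,(\beta+|I|)^{\alpha+n_I}} .
\]
Let $Z_k$ be the marginal likelihood of model $k$. Since $m(I)\le[(\alpha+n)/\beta]^{n_I}$, we have $Z_k\le[(\alpha+n)/\beta]^n$, and the posterior is proper.

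We work with $v=\log(\beta h)$, whose prior density is $q(v)=\exp(\alpha v-e^v)/\Gamma(\alpha)$. Given $S$, the variables $e^{v_I}$ are independent and gamma distributed, with shapes $\alpha+n_I$ and rates $1+|I|/\beta$.

\subsubsection{The reversible jump algorithm}

The probability $1-b_k-d_k$ is divided equally between H and P moves, except that all of it goes to H when $k=0$. So an H move has probability at least $1/20$.
\begin{itemize}
\item {\it H move}: Pick a segment uniformly, and make a Metropolis update of its $v$ with an increment that is uniform on $[-1/2,1/2]$.
\item {\it P move}: Pick a change point uniformly, and make a Metropolis update of its position with a proposal that is uniform between its neighbors.
\item {\it B move}: Draw $\xi$ from the logistic density $\varphi(\xi)=e^\xi/(1+e^\xi)^2$. Give $I'$ and $I''$ the values $v'=v-\xi\ell''/\ell$ and $v''=v+\xi\ell'/\ell$.
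\item {\it D move}: Give the merged segment the value $v=(\ell'v'+\ell''v'')/\ell$.
\end{itemize}
These are Green's moves written on the logarithmic scale: his uniform variable $u$ satisfies $e^\xi=(1-u)/u$. The map $(v,\xi)\mapsto(v',v'')$ has Jacobian one. Writing $n'=n_{I'}$ and $n''=n_{I''}$, the factor in \eqref{eq:accept} is
\begin{equation}\label{eq:A0}
\begin{aligned}
\mathcal A_0=\frac{q(v)}{\varphi(\xi)}\exp\Big\{&(\alpha+n')(v'-v)+(\alpha+n'')(v''-v)\\
&-(1+\ell'/\beta)(e^{v'}-e^v)-(1+\ell''/\beta)(e^{v''}-e^v)\Big\}.
\end{aligned}
\end{equation}

\subsubsection{Convergence analysis}

In this subsection, $c$ and $C$ denote positive constants that depend only on $\alpha$. The following lemma is proved in Appendix~\ref{app:rwm}.

\begin{lemma}\label{lem:rwm}
Let $a\ge\alpha$ and $r>0$. Consider the Metropolis kernel with increments uniform on $[-1/2,1/2]$ and target proportional to $\exp(av-re^v)$. Its spectral gap is at least $c/\sqrt{1+a}$, and its spectrum lies in $[-1/2,1]$.
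\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:green}(i)]
We verify (H1)--(H5) with $K=\lceil C(n+\Lambda+\beta^{-1})\rceil$ and with $R$ a power of $R_0$ whose exponent depends only on $\alpha$. Condition (H1) follows from \eqref{eq:prior}. Condition (H2) holds because, for fixed $n_I$, $\log m(I)$ is Lipschitz in $|I|$ with constant $(\alpha+n)/\beta$.

\emph{Condition (H3).} Fix $S$ and $x$. The conditional mean of $e^v$ on the segment being split is $\mu=(\alpha+n_I)/(1+\ell/\beta)$. Since $n_I\le M(1+\ell/\beta)$,
\[
\alpha/(1+\beta^{-1})\le\mu\le\alpha+M .
\]
The variable $e^v/\mu$ is gamma distributed with mean one and shape at least $\alpha$. By Markov's inequality and a Chernoff bound, $c\mu\le e^v\le2\mu$ with probability at least $1/4$. On this event, $q(v)\ge(c\mu)^\alpha e^{-2\mu}/\Gamma(\alpha)\ge R_0^{-C}$.

Let $\epsilon=1/(1+\alpha+n)$. Independently of $v$, $|\xi|\le\epsilon$ with probability at least $\epsilon/3$. When both events occur, the expression in braces in \eqref{eq:A0} is at least
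\[
-(2\alpha+n)\epsilon-2(1+\ell/\beta)\,e^v\cdot2\epsilon\ge-2-8(\alpha+n)\epsilon\ge-10 .
\]
Since $\varphi\le1$, the birth is accepted with average probability at least $R_0^{-C}d(x,S)^\theta$. This proves (H3).

\emph{Condition (H4).} Number the segments in model $k$ from $0$ to $k$. Let $\mathcal M_j$ be the Dirichlet form at $f$ of the Metropolis update of $v_j$, integrated against $\Pi$ over $\X_k$. Then
\begin{equation}\label{eq:heights}
\sum_{j=0}^k\mathcal M_j\le10(k+1)\,\E_k(f).
\end{equation}
The Efron--Stein inequality and Lemma~\ref{lem:rwm} give $F_k(f-\bar f)\le C\sqrt{1+n}\,\sum_j\mathcal M_j$, and (H4) follows.

\emph{Condition (H5).} Let $k\ge\max(8n,8/\beta,\Lambda)$. Let $\mathsf I_j\subset\X_k$ be the event that the $j$th change point is idle; it depends only on $S$. Put $\mathsf G_j=\{|v_{j-1}|\le1,\ |v_j|\le1\}$. Condition on $S$, with $\mathsf I_j$ holding, and on the other heights. Then $e^{v_{j-1}}$ and $e^{v_j}$ are independent gamma variables with shape $\alpha$ and rates in $[1,2]$. So $\mathsf G_j$ has conditional probability at least $c$.

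For any event $\mathsf G$, we have $(\mathrm Ef)^2\Pr(\mathsf G)\le2\var(f)+2\mathrm E(f^2\ind_{\mathsf G})$. Apply this conditionally, and bound the conditional variance by the Efron--Stein inequality and Lemma~\ref{lem:rwm} with $a=\alpha$. This gives
\[
\int_{\mathsf I_j}f^2\,\df\Pi\le C(\mathcal M_{j-1}+\mathcal M_j)+C\int_{\mathsf I_j\cap\mathsf G_j}f^2\,\df\Pi .
\]
On $\mathsf I_j\cap\mathsf G_j$, the death of the $j$th point has $n'=n''=0$, $\ell\le\beta$, $|v|\le1$ and $|\xi|\le2$. So $\mathcal A_0\le C$, and the death is accepted with probability at least $c$. Hence
\[
P(z,\X_{k-1})\ge\frac ck\sum_{j=1}^k\ind_{\mathsf I_j\cap\mathsf G_j}(z).
\]
Sum the preceding inequality over $j$, and use $\sum_j\ind_{\mathsf I_j}\ge k/2$ and \eqref{eq:heights}. This gives the inequality assumed in Lemma~\ref{lem:prune}, with $C_1$ depending only on $\alpha$. So (H5) holds for the stated $K$.

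\emph{Conclusion.} By Lemma~\ref{lem:rwm}, the H move has spectrum in $[-1/2,1]$. Restricting the integral in
\[
\langle f,(I+P)f\rangle_\Pi=\frac12\iint\Pi(\df z)P(z,\df z')\,[f(z)+f(z')]^2
\]
to H moves shows that \eqref{eq:norm} holds with $\eta=1/40$. Theorem~\ref{thm:main} now gives the bounds on $1-\|P\|$. The chain is $\Phi_0$-irreducible, since from any state it can delete all change points and then update the remaining height. So it is $\Pi$-a.e.\ geometrically ergodic.

Finally, the total variation distance between $\Phi_0P^t$ and $\Pi$ is at most $\pi_0^{-1/2}\|P\|^t$. We have $p(0)\ge e^{-\Lambda}$ and $Z_0\ge\beta^\alpha\alpha^n/(1+\beta)^{\alpha+n}$. With the upper bound on $Z_k$, this gives
\[
\log(1/\pi_0)\le\Lambda+n\log(1+n/\alpha)+(\alpha+n)\log(1+\beta^{-1})\le R_0^C .
\]
The bound on the mixing time follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:green}(ii)]
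The case $\theta=0$ is Proposition~\ref{pro:valley}(i). Let $\theta=1$, and let $h^*$ have $k_0$ jumps. Standard Poisson tail and union bounds show that the following hold with probability tending to one: $n\le\tau^2$, $\Delta\ge\tau^{-3}$, $M\le\log\tau$, and no event is within $\tau^{-3}$ of a jump of $h^*$. In particular, $R_0\le\tau^4$ for large $\tau$.

Let $L^*$ be the likelihood at $\tau h^*$. Consider the states in model $k_0$ whose change points are within $\tau^{-3}$ of the true ones and whose heights exceed the true ones by between $0$ and $1$. On the event above, their likelihood is at least $e^{-2}L^*$ for large $\tau$. Their prior probability is at least a fixed negative power of $\tau$. So $p(k_0)Z_{k_0}\ge\tau^{-a}L^*$ for a constant $a>0$ that does not depend on $\tau$.

On the other hand, $\mathrm E(Z_k/L^*)\le1$ for every $k$, and $\sum_ke^{(a+2)k}p(k)<\infty$. By Markov's inequality, with probability tending to one, $e^{(a+2)k}p(k)Z_k\le\tau L^*$ for all $k$. The maximizer $\hat k$ of $e^k\pi_k$ then satisfies
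\[
\tau^{-a}L^*\le e^{\hat k}p(\hat k)Z_{\hat k}\le e^{-(a+1)\hat k}\,\tau L^* .
\]
Thus $e^{\hat k}\le\tau$, and Proposition~\ref{pro:valley}(ii) applies.
\end{proof}

Part (iii) of Theorem~\ref{thm:green} is proved in Appendix~\ref{app:valley}.

\subsubsection{The within-model chains}

Let $P_k$ be the restriction of $P$ to $\X_k$, in which moves to other models are rejected. A function of the first height changes only when that height is selected for an update. So $\Gap(P_k)\le2/(k+1)$, and $\inf_k\Gap(P_k)=0$. Capping the number of change points does not repair the decomposition bound.

\begin{proposition}\label{pro:within}
In the setting of Theorem~\ref{thm:green}(ii) with $\theta=1$, let $h^*$ be the indicator of $[0.45,0.55]$. There is a $c>0$ such that, with probability tending to one, $\Gap(P_1)\le e^{-c\tau}$. The same bound holds for the reversible jump chain restricted to $k\le1$.
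\end{proposition}

\begin{proof}
With probability tending to one, $\tau/20\le n\le\tau$. In model $1$, let $\mathsf A=\{h_0<h_1\}$ and $\mathsf B=\{|\log(h_0/h_1)|\le1/2\}$. A within-model move can leave $\mathsf A$ only from $\mathsf B$. On $\mathsf B$, and also in model $0$, the intensity $h$ satisfies $\sup h\le e^{1/2}\int h$. So the likelihood there is at most $e^{n/2}(n/e)^n$.

Now take the change point in $[0.44,0.45)$, $h_0\le1$, and $h_1\in[n/0.56,\,n/0.56+1]$. The likelihood is then at least $e^{-2}(0.56)^{-n}(n/e)^n$. This subset of $\mathsf A$ has prior probability at least a fixed negative power of $\tau$. Its mirror image lies in $\X_1\setminus\mathsf A$ and satisfies the same bounds. Therefore, for a constant $a$,
\[
\frac{\Pi(\mathsf B)+\pi_0}{\min\{\Pi(\mathsf A),\Pi(\X_1\setminus\mathsf A)\}}\le\tau^a\,(0.56\,e^{1/2})^n .
\]
For both chains, the test function $\ind_{\mathsf A}$ shows that the gap is at most twice the left side. Since $0.56\,e^{1/2}<0.93$, the result follows.
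\end{proof}

On these data the uncapped chain mixes in polynomial time, by Theorem~\ref{thm:green}(ii). A bound proportional to the smallest within-model gap is thus off by an exponential factor, and a cap on $k$ can itself cause slow mixing.

\section{Discussion}\label{sec:discussion}

For the samplers studied here, the one-dimensional distribution $(\pi_k)$ determines the relaxation time up to a polynomial factor. For conjugate segment models, this distribution can be evaluated by recursions such as those of \citet{fearnhead2006}. The sampler needs no such recursion, and Proposition~\ref{pro:generic} covers models in which $m(I)$ has no closed form. Theorem~\ref{thm:green} also shows that the prior on positions has a computational cost. The even-numbered order statistics make $w(k)$ strictly log-convex, and this can create deep valleys. With uniform order statistics and a Poisson prior on $k$, it cannot happen.

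The results have limits. The exponent $C$ has not been optimized, and the bounds are too large to prescribe a run length. The bound for Green's sampler contains $e^M$, so it is polynomial only when $M$ is at most logarithmic in the other parameters. This is the case in Theorem~\ref{thm:green}(ii), and geometric ergodicity holds without any such restriction. Finally, the identity \eqref{eq:splice} uses both the order of the line and the conditional independence of the segments. Whether a similar comparison with the ideal sampler holds for mixture models, or for partitions of the plane, is not addressed here.

\appendix

\section{Proof of Lemma~\ref{lem:rwm}}\label{app:rwm}

Shift the mode to zero, so that the target is proportional to $\psi(v)=\exp\{-a(e^v-1-v)\}\le1$. The corresponding unnormalized Dirichlet form is
\[
\mathcal D=\frac12\iint_{|v-v'|\le1/2}\min\{\psi(v),\psi(v')\}\,[f(v)-f(v')]^2\,\df v\,\df v' .
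\]
Let $\mathsf J=[-1/4,1/4]$. Then $\Psi=\int_{\mathsf J}\psi\ge c/\sqrt{1+a}$. Subtract a constant from $f$ so that $\int_{\mathsf J}f\psi=0$. Let $N_0^2$ and $N_1^2$ be the integrals of $f^2\psi$ over $\mathsf J$ and its complement. Since $\psi(v)\psi(v')\le\min\{\psi(v),\psi(v')\}$,
\[
N_0^2=\frac1{2\Psi}\iint_{\mathsf J^2}\psi(v)\psi(v')\,[f(v)-f(v')]^2\,\df v\,\df v'\le\frac{\mathcal D}{\Psi}.
\]

For $v\notin\mathsf J$ and $u\in[1/8,1/4]$, put $v_u=v-u\,\mathrm{sgn}(v)$. Concavity of $\log\psi$ gives
\[
\psi(v)/\psi(v_u)\le\psi(u\,\mathrm{sgn}(v))\le e^{-au^2/3}\le e^{-\alpha/192}=:\rho^2 .
\]
Write $f(v)=[f(v)-f(v_u)]+f(v_u)$, and apply Minkowski's inequality with $u$ uniformly distributed. This gives $N_1\le\sqrt{8\mathcal D}+\rho(N_0+N_1)$. Hence $N_0^2+N_1^2\le C\sqrt{1+a}\,\mathcal D$, which proves the bound on the gap.

The uniform density on $[-1/2,1/2]$ is an equal mixture of the densities $2(1-2|u|)$ and $4|u|$ on that interval. So the Metropolis kernel is an equal mixture of the two corresponding Metropolis kernels. The triangular density is a positive semi-definite function, and $\min\{\psi(v),\psi(v')\}$ is a positive semi-definite kernel. Their product is positive semi-definite, and hence so is the first Metropolis operator \citep[cf.][]{baxendale2005}. The second has norm at most one. The spectrum of the mixture therefore lies in $[-1/2,1]$. \qed

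\section{Proof of Theorem~\ref{thm:green}(iii)}\label{app:valley}

Here $c$ and $C$ are absolute constants. For a large integer $r$, place a cluster of five tied events at each of the points $(i-1/2)/r$, $i=1,\dots,r$. Let $\beta=b/r^3$, where $b\in(0,1)$ is chosen below. Then $n=5r$, $M=5$, and $R_0=O(n^3)$. For a segment $I$ of length $\ell$, put
\[
\gamma(I)=\ell\,m(I)\,(e/n)^{n_I}=\frac{\ell\,\beta\,n_I!\,(e/n)^{n_I}}{(\beta+\ell)^{n_I+1}} .
\]
Then $W(S)\propto w(|S|)\prod_I\gamma(I)$. Also, $k^k\le w(k)/w(0)=(2k+1)!/k!\le(Ck)^k$ for $k\ge1$. Stirling's formula gives $c\beta\le\gamma([0,1])\le C\beta\sqrt r$.

\emph{Model $2r$ has large mass.} Put one change point on each side of each cluster, at a distance between $\beta$ and $2\beta$ from it. These configurations have volume $\beta^{2r}$. Each of the $r$ occupied segments has $\gamma\ge c\beta^{-4}r^{-5}$, and each of the $r+1$ empty ones has $\gamma\ge\beta/2$. Therefore
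\[
\frac{\pi_{2r}}{\pi_0}\ge\frac{(2r)^{2r}\,(c\beta^{-2}r^{-5})^r\,(\beta/2)^{r+1}}{C\beta\sqrt r}\ge\frac{(c/b)^r}{C\sqrt r}.
\]
Fix $b$ so small that $\pi_{2r}\ge\pi_0$ for large $r$.

\emph{An intermediate model has small mass.} Call a segment a spike if it contains exactly one cluster and has length less than $1/(2r)$. A spike is neither the first nor the last segment, and two spikes cannot be adjacent. For a spike, $\gamma(I)\le C\beta r^{-5}(\beta+\ell)^{-5}$. The integral of this bound over the two endpoints, for a given cluster, is at most $C\beta^{-2}r^{-5}$.

Every other segment satisfies $\gamma(I)\le C\beta\sqrt{1+n_I}$. This is clear if $n_I=0$. If $I$ contains $s\ge1$ clusters, then $r\ell\ge\max(s-1,1/2)$, and so $\gamma(I)\le e\beta\sqrt{n_I}\,[s/(r\ell)]^{5s}\le C\beta\sqrt{n_I}$.

Let $1\le k\le r$ and $\epsilon=k/r$. A configuration of size $k$ with $j\le k/2$ spikes has $k+1-j\ge k/2$ other segments. By the inequality of arithmetic and geometric means, their factors $\gamma(I)$ have product at most $(C\beta\epsilon^{-1/2})^{k+1-j}$. There are at most $r^j/j!$ choices of the clusters that lie in spikes. The $k-2j$ change points that do not bound a spike contribute volume at most one. Hence
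\[
\begin{aligned}
\frac{\pi_k}{\pi_0}&\le\frac{(Ck)^k}{c\beta}\sum_{j\le k/2}\frac{r^j}{j!}\,(C\beta^{-2}r^{-5})^j\,(C\beta\epsilon^{-1/2})^{k+1-j}\\
&\le C^k\epsilon^{-1/2}\sum_{j\le k/2}\frac1{j!}\left(\frac{k\sqrt\epsilon}{b}\right)^j\left(\frac{b\sqrt\epsilon}{r^2}\right)^{k-2j}
\le\epsilon^{-1/2}\left(\frac{C\epsilon^{1/4}}{b^{1/2}}\right)^k .
\end{aligned}
\]
The last step uses $b\sqrt\epsilon/r^2\le(\sqrt\epsilon/b)^{1/2}$ and $\sum_jk^j/j!\le e^k$. Take $k=\lceil\epsilon_0r\rceil$ for a sufficiently small constant $\epsilon_0>0$. Then $\pi_k\le e^{-cn}\pi_0$ for large $r$. Since $0<k<2r$ and $\pi_{2r}\ge\pi_0$, we conclude that $\V\ge e^{cn}$. \qed

\end{document}
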